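**Knowlton-Graham Partitions in Higher Dimensions**

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Knuth determined the numbers $n$ for which two partitions of an $n$-set, with largest blocks of size $m$, can identify every element by the sizes of its blocks. We extend his theorem to any number $d$ of partitions, settling all but finitely many triples $(d,m,n)$. The least possible $n$ is found exactly for all $d$ and $m$; when $d\ge3$ it is linear rather than quadratic in $m$. For fixed $d$ and large $m$ we also obtain solutions that are symmetric in all $d$ coordinates.

Suppose the $n$ wires of a cable are tied together in bundles at one end. A continuity tester at the other end then reveals the size of the bundle that contains each wire. Knowlton's method [6] does this twice, in such a way that the two sizes identify the wire. Graham [5] showed that suitable bundles exist unless $n$ is 2, 5, or 9, and that a largest bundle of size $m$ forces
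$$\binom{m+1}{2}\le n\le\sum_{j=1}^m j\lfloor m/j\rfloor .$$
Knuth [7] proved that every $n$ in this range occurs, and that it occurs with a symmetric arrangement. Goyal, Lodha, and Muthukrishnan [4] later studied variants of the problem, bounding the number of trips between the two ends.

Two rounds can handle at most $m^2$ wires, so a thick cable with small bundles needs more rounds. Let us call $d$ partitions of $\{1,\ldots,n\}$ a *Knowlton-Graham system of dimension $d$ for $n$* if each element is determined by the sizes $(x_1,\ldots,x_d)$ of the $d$ blocks that contain it. The system has *order $m$* if the largest block of each partition has size $m$. (When $d=2$ the two largest blocks necessarily have the same size [7], so this is the usual notion.) It is *balanced* if all $d$ partitions have the same list of block sizes. We shall see which $n$ occur when $d\ge3$; I know of no earlier answer to this question.

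The first step is Knuth's translation into 0–1 matrices, which works in any dimension. Write $[m]=\{1,\ldots,m\}$. The $i$th *marginal* of a set $T\subseteq[m]^d$ is the vector $(t_1,\ldots,t_m)$ in which $t_j$ counts the points of $T$ with $x_i=j$.

**Lemma 1.** *A system of dimension $d$ and order $m$ for $n$ exists if and only if there is an $n$-element set $T\subseteq[m]^d$ in each of whose marginals $t_j$ is a multiple of $j$ for all $j$, and $t_m>0$. Balanced systems correspond to sets whose $d$ marginals are equal.*

**Proof.** Given a system, let $T$ consist of the $n$ lists of block sizes. The points with $x_i=j$ come from the blocks of size $j$ in the $i$th partition. Given $T$, form the $i$th partition by cutting the points with $x_i=j$ into blocks of size $j$, for each $j$. ∎

For example, the ten points
$$\begin{array}{cccccccccc}
\mathtt a&\mathtt b&\mathtt c&\mathtt d&\mathtt e&\mathtt f&\mathtt g&\mathtt h&\mathtt i&\mathtt j\\
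666&166&616&661&266&626&662&126&612&261
\end{array}$$
have all three marginals equal to $(2,2,0,0,0,6)$. They give the partitions
$$\mathtt{acdfgi}\,|\,\mathtt{ej}\,|\,\mathtt b\,|\,\mathtt h,\qquad
\mathtt{abdegj}\,|\,\mathtt{fh}\,|\,\mathtt c\,|\,\mathtt i,\qquad
\mathtt{abcefh}\,|\,\mathtt{gi}\,|\,\mathtt d\,|\,\mathtt j .$$
Two partitions of order 6 would need at least 21 wires.

Let $k(e)$ be the largest integer $k$ with $\binom{k+1}2\le e$. For $d\ge2$, let $L_d(m)$ be the least $n\ge m$ such that
$$(d-2)\,n+d\,k(n-m)+2\ \ge\ dm. \tag{1}$$
The left side is nondecreasing in $n$, and (1) holds at $n=\binom{m+1}2$. So (1) holds exactly when $n\ge L_d(m)$, and $L_d(m)\le\binom{m+1}2$. We also put
$$M=m^{d-1},\qquad J_d(m)=\sum_{j=1}^m j\lfloor M/j\rfloor .$$

**Theorem 1.** *A system of dimension $d\ge2$ and order $m$ for $n$ can exist only if $L_d(m)\le n\le J_d(m)$.*

**Proof.** Take $T$ as in Lemma 1. Each $t_j$ is a multiple of $j$ that does not exceed $M$, and this gives the upper bound.

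For the lower bound, let $e=n-m\ge0$ and $k=k(e)$. Define the *weight* of a point to be the number of its coordinates that differ from $m$. In each position at most $e$ points differ from $m$, so the total weight is at most $de$. A value $j<m$ that occurs in a given position occurs there at least $j$ times, so at most $k$ such values occur in that position. Hence at most $dk$ points have weight 1, and at most one has weight 0. It follows that $de\ge 2n-dk-2$, which is (1). ∎

When $d=2$, condition (1) says that $k(n-m)\ge m-1$, and we recover Graham's bounds. For fixed $d\ge3$ it gives
$$L_d(m)=\frac{d}{d-2}\,m-\frac{2d}{(d-2)^{3/2}}\sqrt m+O(1).$$
The first ten values of $L_3(m)$ are 1, 3, 4, 7, 8, 10, 13, 14, 16, 19.

Our main goal is the converse of Theorem 1. No analog of the Gale-Ryser theorem is available to help; the related problem of recognizing degree sequences of 3-uniform hypergraphs is NP-complete [3]. A few sufficient conditions will be enough, however.

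Call a vector $t=(t_1,\ldots,t_m)$ of nonnegative integers *$d$-realizable* if some $T\subseteq[m]^d$ has all its marginals equal to $t$, and write $|t|=t_1+\cdots+t_m$. The property is preserved if we permute the entries or append zeros. It is also preserved if we increase $d$, because a coordinate can be repeated. We say that $t$ *majorizes* $u$ if $|t|=|u|$ and, for every $h$, the $h$ largest entries of $t$ add up to at least as much as those of $u$. Part (a) of the next lemma is well known; see [2] for the case $d=3$.

**Lemma 2.** *If $t=(t_1,\ldots,t_m)$ is $d$-realizable, so are the following:*

(a) *every vector of $m$ nonnegative integers that $t$ majorizes;*

(b) *the result of subtracting 1 from a largest entry, if $|t|>0$, or of adding 1 to a smallest entry, if $|t|<m^d$;*

(c) *the vector $(t_1+a,\ldots,t_m+a)$, if $0\le a\le M-|t|$.*

**Proof.** If a set has more points with $x_i=j$ than with $x_i=l$, then in one of them we can change $x_i$ from $j$ to $l$ without creating a duplicate. This transfers one unit within the $i$th marginal and leaves the other marginals alone. By Muirhead's lemma, every integer vector majorized by $t$ can be reached, up to order, by unit transfers from larger entries to smaller ones. This proves (a).

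For (b), let $t_j$ be a largest entry, and delete any point $y$. In each position $i$ with $y_i\ne j$, transfer a unit from $j$ to $y_i$. The statement about adding 1 follows by taking complements in $[m]^d$.

For (c), note that adding $(1,\ldots,1)$ modulo $m$ splits $[m]^d$ into $M$ orbits, each with all marginals $(1,\ldots,1)$. At least $M-|t|$ orbits are disjoint from a given realization of $t$, and we adjoin $a$ of them. ∎

**Lemma 3.** *A vector $t$ with $|t|=n$ is $d$-realizable in each of the following cases:*

(a) *there are positive integers $q$ and $v$ with $\max_j t_j\le v\le q^{d-1}$ and $n\ge qv$;*

(b) *$t$ has $s\ge1$ positive entries and $n\le 1+d(s-1)$.*

**Proof.** (a) We give coordinates to $n$ objects one position at a time, rounding as in Baranyai's method [1]. Any assignment of first coordinates with marginal $t$ divides the objects into classes of size at most $q^{d-1}$.

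Suppose the coordinates assigned so far define classes $C$ of size at most $q^h$, where $h\ge1$. The matrix with entries $|C|\,t_j/n$ has row sums $|C|$, column sums $t_j$, and entries at most $q^{h-1}$. By the integrality theorem for network flows, some matrix of nonnegative integers has the same three properties. We use it to decide how many members of $C$ get the next coordinate $j$. After $d$ positions the classes have size at most 1.

(b) By Lemma 2(a) we may assume that the positive entries are $(n-s+1,1,\ldots,1)$. In each position, give the $s-1$ rare values to $s-1$ different objects. Since $d(s-1)\ge n-1$, we can arrange that all objects but at most one receive a rare value somewhere. The objects are then distinct. ∎

We can now reach the lower bound. We shall use Lemma 2 of [7] and the remark after it: *If $k$ integers between $0$ and $k$ have no gaps, in the sense that neighbors in sorted order differ by at most 1, then they are the row sums of a symmetric $k\times k$ matrix of 0s and 1s.*

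**Lemma 4.** *If $d\ge3$, $m\ge2$, and $L_d(m)\le n\le\binom{m+1}2$, there is a balanced system of dimension $d$ and order $m$ for $n$.*

**Proof.** Write $e=n-m=\binom{k+1}2+r$, where $k=k(e)$ and $0\le r\le k$. Condition (1) fails at $n=m$, so $1\le e\le\binom m2$ and $1\le k\le m-1$. By Lemma 1 it suffices to realize
$$t=(r+1,\,2,\,3,\,\ldots,\,k,\,0,\,\ldots,\,0,\,m).$$

The $k$ numbers $(r,1,2,\ldots,k-1)$ have no gaps, and their sum is $e-k$. Take a symmetric 0–1 matrix with these row sums. For each 1 in a position $(u,v)$ with $u<v$, form the *arc* $(u,v)$. Pair off the 1s on the diagonal, and for each pair of indices $u<v$ form the arc $(v,u)$. This gives $\lfloor(e-k)/2\rfloor$ different arcs. If $e-k$ is odd, one diagonal index $w$ is left over.

Now take the following points, where positions are numbered modulo $d$ and all unspecified coordinates equal $m$:

- the point $(m,\ldots,m)$;
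- for each $u\le k$ and each $i$, the point with $x_i=u$;
- for each arc $(u,v)$ and each $i$, the point with $x_i=u$ and $x_{i+1}=v$;
- if $w$ exists, $\lfloor d/2\rfloor$ more points, obtained by splitting the positions into $\lfloor d/2\rfloor$ groups of size 2 or 3 and putting $w$ in all positions of one group.

These points are distinct, because $\{i,i+1\}$ determines $i$ when $d\ge3$. Each $u\le k$ occurs exactly $t_u$ times in each position. The number of points is
$$n^*=1+dk+\lfloor d(e-k)/2\rfloor,$$
and (1) is equivalent to $n\le n^*$. So we have realized $t$, except that its last entry is $n^*-e\ge m$. The other entries are at most $k+1\le m$, hence Lemma 2(b) lets us lower the last entry to $m$. ∎

For larger $n$ we want marginals whose entries are nearly equal. As in [7], the entry $t_1$ absorbs the remainder.

**Lemma 5.** *Let $b=(b_1,\ldots,b_m)$ be integers with $0\le b_j\le j$, and let $n\ge|b|$. Then there are a vector $t$ with $|t|=n$ and an integer $c\ge m$ such that*
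$$t_j\in\{b_j,\ b_j+j,\ b_j+2j,\ldots\}\quad\text{and}\quad c-m\le t_j\le c\qquad\text{for all }j.$$
*Moreover, either $t=b$ or $t_1>0$; and either $c=m$ or $n>mc-\binom{m+1}2$.*

**Proof.** If $n=|b|$, take $t=b$ and $c=m$. Otherwise let $f_j(c)$ be the largest of $b_j,b_j+j,\ldots$ that does not exceed $\max(c,b_j)$, and let $N(c)=\sum_j f_j(c)$. Choose $c\ge1$ with $N(c-1)<n\le N(c)$. We have $f_1(c)=c$, and $f_j(c-1)\ge c-j$ for all $j$. If $f_j(c)\ne f_j(c-1)$, these two numbers are $c$ and $c-j$, so $j\le c$.

Start with $(f_1(c),\ldots,f_m(c))$. For $j=2,3,\ldots,m$ in turn, replace $f_j(c)$ by $f_j(c-1)$, but stop as soon as a replacement would make the sum less than $n$. If we never stop, the final sum is at most $N(c-1)+1$, so it equals $n$. If we stop at $j$, the sum exceeds $n$ by less than $j$, where $j\le\min(c,m)$; we subtract the excess from the first entry.

In both cases $t_1>0$ and $c-m\le t_j\le\max(c,m)$. Also $n>N(c-1)\ge mc-\binom{m+1}2$. Finally, if $c<m$, we replace $c$ by $m$. ∎

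**Lemma 6.** *Let $d\ge3$ and $c\ge m\ge3$. If $c-m\le t_j\le c$ for $1\le j\le m$, and if $n=|t|$ satisfies $mc-\binom{m+1}2<n\le m^d/2$, then $t$ is $d$-realizable.*

**Proof.** Put $a=c-m$ and $u_j=t_j-a$. Then $0\le u_j\le m$, and $U=|u|$ exceeds $\binom m2$.

We first show that $u$ is 3-realizable. Let $q=\lfloor U/m\rfloor\ge\lfloor(m-1)/2\rfloor$. If $q^2\ge m$, as is always the case when $m\ge7$, we apply Lemma 3(a) with $v=m$. Otherwise $u$ is majorized by one of
$$(3,1),\quad(3,2),\quad(4,3),\quad(5,5,x)\ \text{ for }1\le x\le4,\quad(6,6,4),\quad(6,6,5),$$
padded with zeros. The set $\{111,211,121,112\}$ realizes $(3,1)$. The cube $[2]^3$ together with $\{312,231,123\}$ realizes $(5,5,1)$, and the further points $\{321,132,213\}$ give $(6,6,2)$. The rest of the list follows by Lemma 2(b), and then $u$ follows by Lemma 2(a).

If $a+U\le M$, Lemma 2(c) completes the proof. This always happens when $d\ge4$, because $a\le n/m\le M/2$ and $U\le m^2\le M/2$.

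Suppose therefore that $d=3$ and $a+U>m^2$. Then
$$m^3/2\ \ge\ n\ =\ ma+U\ \ge\ (m-1)c+m+1 .$$
This implies $c\le(m-1)^2$. Indeed, it gives $c\le4$ when $m=3$ and $c\le9$ when $m=4$, while $m^3/2\le(m-1)^3$ when $m\ge5$. Lemma 3(a) now applies with $q=m-1$ and $v=c$. ∎

Near the upper bound we shall work with the complement of $T$, whose marginals must be congruent to the remainders $\rho_j=M\bmod j$. Let
$$R=\rho_1+\cdots+\rho_m=m^d-J_d(m).$$
A vector with a few large entries and little else need not be realizable, so we must show that $R$ is not too small.

**Lemma 7.** *If $d\ge3$, $m\ge10^6$, and $2^{d-1}<m$, then*
$$R\ \ge\ \frac{0.46\,m^2}{(d-1)(\ln m)^2}\ \ge\ m\lceil m^{1/(d-1)}\rceil .$$

**Proof.** Let $\theta=\sum_{p\le m}\ln p$, summed over primes. Rosser and Schoenfeld [8, Theorem 4] proved that $\theta>m\bigl(1-1/(2\ln m)\bigr)$ for $m\ge563$; hence $\theta>0.96\,m$. Let $\lambda=\ln M$, so that $\lambda<(\log_2m)(\ln m)<0.001\,m$.

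The primes $p\le m$ with $\rho_p=r$ all divide the positive integer $M-r$, so their logarithms add up to at most $\lambda$. Consequently
$$R\ln m\ \ge\ \sum_{p\le m}\rho_p\ln p\ =\ \sum_{K\ge1}\ \sum_{\substack{p\le m\\ \rho_p\ge K}}\ln p\ \ge\ \sum_{K\ge1}\max(0,\theta-K\lambda)\ \ge\ \frac{\theta(\theta-\lambda)}{2\lambda}.$$
This gives the first inequality.

For the second, put $D=d-1$, so that $2\le D<\log_2m$. The function $Dm^{1/D}$ is convex in $D$, hence it is at most $2\sqrt m$ on this interval. Since $\sqrt m>5(\ln m)^2$ for $m\ge10^6$, we have
$$D(m^{1/D}+1)\le2\sqrt m+\log_2m<2.3\sqrt m<0.46\,m/(\ln m)^2 .\qquad∎$$

Everything is now in place for the main theorem.

**Theorem 2.** *Let $d\ge3$ and $m\ge3$. If $d\ge21$ or $m\ge10^6$, balanced systems of dimension $d$ and order $m$ exist for every $n$ with $L_d(m)\le n\le J_d(m)$. For the remaining pairs $(d,m)$ they exist for every $n$ in this range such that $m^d-n\ge Q$, where*
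$$Q=\min\Bigl(\tbinom m2+1,\ m\lceil m^{1/(d-1)}\rceil\Bigr).$$

**Proof.** Lemma 4 covers $n\le\binom{m+1}2$. If $\binom{m+1}2\le n\le m^d/2$, apply Lemma 5 with $b_j=j$. Each $t_j$ is a positive multiple of $j$, and $t$ satisfies the hypotheses of Lemma 6, whether or not $c=m$. Lemma 1 then gives the system.

Now let $n>m^d/2$, and put $n'=m^d-n\ge R$. Lemma 5, applied to $n'$ with $b_j=\rho_j$, gives a vector $t'$ and an integer $c$. Either $c=m$ or $c<n'/m+(m+1)/2$, and in both cases $c<M$. So each $M-t'_j$ is a positive multiple of $j$. It suffices to realize $t'$, since we can then take the complement in $[m]^d$.

If $n'>\binom m2$, Lemma 6 does this. Otherwise $c=m$, and all entries of $t'$ are at most $m$. If $n'\ge m\lceil m^{1/(d-1)}\rceil$, Lemma 3(a) then applies with $v=m$ and $q=\lceil m^{1/(d-1)}\rceil$. This settles all cases with $n'\ge Q$.

Assume finally that $n'<Q$, and that $d\ge21$ or $m\ge10^6$. If $2^{d-1}<m$, then $m\ge10^6$ in either case, and Lemma 7 gives the contradiction $n'\ge R\ge Q$. Hence $2^{d-1}\ge m$. It follows that $d\ge21$ and $n'\le2m-1$.

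Let $s$ be the number of positive entries of $t'$. We have $t'_{m-1}\ge\rho_{m-1}=1$. If $s=1$, then $t'_1=0$, so $t'=\rho$ and $n'=1$; a single point realizes $t'$. So we may assume that $s\ge2$. By Lemma 3(b), we need only show that
$$d(s-1)\ge2m-2 .$$
This is clear for $m\le11$. For $m\ge12$, note that $\rho_j>0$ whenever $j>1$ is prime to $m$; hence $s-1\ge\varphi(m)-2$. If $m$ has $\omega$ distinct prime factors, then $\varphi(m)\ge m/(\omega+1)$.

When $\omega\le4$, we use $\varphi(m)\ge4$ to get
$$d(s-1)\ge21\varphi(m)/2\ge2.1\,m .$$
When $\omega\ge5$, we have $2^{d-1}\ge m\ge2310\cdot13^{\omega-5}>2^{3\omega-4}$, so $\omega+1\le d/3+2\le3d/7$. Also $\varphi(m)\ge14$, and therefore
$$d(s-1)\ge\tfrac67\,d\,\varphi(m)\ge\tfrac67\cdot\tfrac73\,m=2m .\qquad∎$$

The order $m=1$ is trivial. The order $m=2$ has one true exception: *For $d\ge3$, systems of order 2 exist if and only if $3\le n\le2^d$ and $n\ne2^d-2$, and they can be taken to be balanced.*

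Here the bounds are those of Theorem 1. If $T$ omitted exactly two points of $[2]^d$, an even number of those two would have $x_i=2$ for every $i$, so they would coincide. Conversely, if $n\not\equiv2\pmod4$, we can write $n=t_1+t_2$ with $|t_1-t_2|\le1$ and with $t_2$ even and positive. Lemma 2(b) builds this vector from $(0,0)$. If $n\equiv2\pmod4$ and $6\le n\le2^d-6$, then $d\ge4$. The points $1111$, $2111$, $1211$, $1121$, $1112$, $2222$ realize $(4,2)$, and Lemma 2(c) applies with the even number $a=(n-6)/2$.

Thus $L_d(m)$ is attained for every $d$ and $m$: by Lemma 4 when $d\ge3$ and $m\ge2$, and by [7] when $d=2$. The only cases left undecided have $3\le d\le20$, $3\le m<10^6$, and $R\le m^d-n<Q$. They lie within $m\lceil\sqrt m\,\rceil$ of the upper bound, and there are none for a pair $(d,m)$ with $R\ge Q$. I have not checked this finite list.

One might ask only that the largest block in the whole system have size $m$. For $d\ge3$ and $m\ge3$ the upper bound is unchanged, and Theorem 2 still applies. The lower bound becomes $n\ge m$, and *every $n$ with $m\le n\le\binom{m+1}2$ then occurs, except when $d=3$ and $n=m\in\{5,9\}$.*

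To see this for $n\ne5,9$, take one of Graham's pairs for $n$. Its order is at most $m$, by Theorem 1, and we adjoin a partition with one block of size $m$ and singletons elsewhere. If $n\in\{5,9\}$ and $n>m$, take a pair for $n-1$ and add a new element as a singleton in both partitions. At most one old element has the same two block sizes as the new one, and the third partition can separate them. If $n=m\in\{5,9\}$, one partition has a single block, so two others cannot suffice. Three others do suffice, by the preceding case with $m-1$ in place of $m$.

It remains to consider symmetry. Call a system *symmetric* if its set $T$ is invariant under all permutations of the coordinates. Theorem 2 cannot promise this in general. For if $d$ is prime, cyclic rotation of the coordinates has orbits of size $d$ except at the $m$ constant points, so symmetry forces $n\bmod d\le m$.

For fixed $d$ this obstacle disappears when $m$ is large. Call a system of order $m$ *complete* if every partition has blocks of all the sizes $1,\ldots,m$. When $d=2$ this is automatic [7], so the following statement for $d=2$ is the theorem of Graham and Knuth.

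**Theorem 3.** *For each $d\ge3$ and all sufficiently large $m$, complete symmetric systems of dimension $d$ and order $m$ for $n$ exist if and only if $\binom{m+1}2\le n\le J_d(m)$.*

**Proof.** Necessity follows from completeness and Theorem 1. For sufficiency, choose $t$ or $t'$ as in the proof of Theorem 2, according as $n\le m^d/2$ or not. Call the chosen vector $t$, and let $N=|t|\le m^d/2$. The resulting system will be complete, and complements of symmetric sets are symmetric. So we need only realize $t$ by a symmetric set. Implied constants below depend only on $d$.

We have $N\ge m^{1.9}$, by Lemma 7 in the case of $t'$. If $c>m$, then $N/c>m-m(m+1)/(2c)\ge m/2$. So $N/c\ge m^{0.9}$ whether or not $c=m$. The number of indices with $t_j\ge m^{2/3}$ is therefore at least $(N-m^{5/3})/c\ge m^{0.9}/2$. Let $F=d!$ and $H=\lceil\sqrt m\,\rceil$, and choose disjoint sets $A$ and $B$, each consisting of $H$ such indices.

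We first account for $t$ modulo $F$. Carry out the following construction twice, with $(P,P_0,G)=(A,A,B)$ and with $(P,P_0,G)=([m]\setminus A,B,A)$.

Set $\delta_j=1$ for fewer than $F$ indices in $P_0$, and $\delta_j=0$ elsewhere in $P$, so that $\sum_{j\in P}(t_j-\delta_j)$ is a multiple of $F$. Let $r_j=(t_j-\delta_j)\bmod F$ for $j\in P$. Then add $F$ to $r_j$ for fewer than $H$ indices in $P_0$, so that $\sum_{j\in P}r_j$ becomes a multiple of $FH$.

List each $j\in P$ consecutively $r_j$ times, and deal the list out cyclically to the $H$ members of $G$. Since $r_j<2F\le H$, nobody receives the same index twice. The number of indices received by each member is a multiple of $F$, and it is at most $2Fm/H$. Whenever $h\in G$ receives $j$, take the $d$ points that have one coordinate $j$ and all other coordinates $h$. Also take $(j,\ldots,j)$ whenever $\delta_j=1$.

All points taken in the two constructions are distinct, because $P\cap G=\emptyset$ and $d\ge3$. They form a symmetric set of $O(m)$ points. The $j$th entry of its marginal is
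$$\delta_j+r_j+(d-1)\cdot(\text{number of indices received by }j)\ \equiv\ t_j\pmod F .$$
This entry equals $t_j\bmod F$ if $j\notin A\cup B$, and it is $O(\sqrt m)$ if $j\in A\cup B$. Subtracting it from $t_j$ therefore leaves a vector $u$ of nonnegative multiples of $F$, with $u_j\le c$ and $|u|=N-O(m)$.

Let $q=\lfloor|u|/c\rfloor\le m$. We claim that
$$|u|\le q(q-1)\cdots(q-d+1).$$
If $c\le m^{3/2}$, then $|u|\le m^{5/2}$, while $q\ge m^{0.9}-O(1)$ and $d\ge3$. If $c>m^{3/2}$, then $q\ge m-O(\sqrt m)$, while $|u|\le m^d/2$. The claim follows in both cases.

Hence there is a family of $|u|/d!$ distinct $d$-element subsets of $[q]$. The transfers of Lemma 2(a) work for such families too: if $j$ lies in more sets than $l$, we can replace $j$ by $l$ in one of the sets without creating a duplicate. So we may assume that the degrees of $1,\ldots,q$ differ by at most 1.

This degree vector, padded with zeros, majorizes $g=u/(d-1)!$. Indeed, both have sum $|g|$, and every $g_j$ is an integer not exceeding $|g|/q$. Further transfers and a relabeling give a family of $d$-element subsets of $[m]$ with degree vector $g$.

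Take all $d!$ orderings of each of these subsets. They form a symmetric set with marginal $u$. None of them has a repeated coordinate, so they differ from the points taken earlier, and the union of the two sets realizes $t$. ∎
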